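\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Strong $\delta$-interactions on curves with corners]{A short proof of the eigenvalue asymptotics\\ for strong $\delta$-interactions on curves with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a closed planar curve made of finitely many $C^3$ arcs that meet at corners. Benhellal, K\"orner and Pankrashkin showed that, for $\alpha\to\infty$, the lowest eigenvalues of $-\Delta-\alpha\delta_\Gamma$ are governed by the corners and that, under a non-resonance condition, the subsequent ones are governed by a one-dimensional Dirichlet operator on the edges. We prove both results by elementary estimates of quadratic forms, without Agmon estimates or a comparison of spectral subspaces. The argument also improves the remainder for the edge-induced eigenvalues from $\cO(\alpha^{-1/2}\log\alpha)$ to $\cO(\alpha^{-1}\log^2\alpha)$.
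\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper is concerned with two-dimensional Schr\"odinger operators whose potential is an attractive $\delta$-interaction on a curve. For $\alpha>0$ and a curve $\Sigma\subset\R^2$, which will be either a piecewise smooth loop or a broken line, let $H^\Sigma_\alpha$ be the self-adjoint operator in $L^2(\R^2)$ associated with the closed semibounded form
\[
h^\Sigma_\alpha(u)=\int_{\R^2}|\nabla u|^2\dd x-\alpha\int_\Sigma|u|^2\dd S,\qquad u\in H^1(\R^2),
\]
see \cite{BEKS} and the review \cite{E08}. We write $E_n$ for the $n$-th eigenvalue, counted with multiplicities.

If $\Sigma$ is a smooth loop of curvature $k$, Exner and Yoshitomi \cite{EY} proved that
\[
E_n(H^\Sigma_\alpha)=-\frac{\alpha^2}{4}+E_n\Big(-\partial_s^2-\frac{k^2}{4}\Big)+\cO\Big(\frac{\log\alpha}{\alpha}\Big),\qquad\alpha\to\infty.
\]
The same formula holds for a smooth open arc, with Dirichlet conditions at its ends \cite{EP}. Curves with corners were treated by Benhellal, K\"orner and Pankrashkin \cite{BKP}, who adapted the method developed by Khalile, Ourmi\`eres-Bonafos and Pankrashkin \cite{KOBP} for Robin Laplacians. Both papers use a non-resonance condition modeled on the theory of waveguide junctions \cite{Post,P17,BN}. In the Robin case the angles satisfying it have recently been determined \cite{P26}. The proof in \cite{BKP}, which is the only one we know of, is long. Our aim is to give a short one.

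\subsection{Main results}
Let $\Gamma$ be a simple closed curve consisting of $M\ge1$ arcs with $C^3$ arc-length parametrizations $\gamma_j:[0,l_j]\to\R^2$ and curvatures $k_j=\det(\gamma_j',\gamma_j'')$. The arcs meet at the corners $A_j=\gamma_j(0)=\gamma_{j-1}(l_{j-1})$, with indices taken modulo $M$. Let $2\theta_j$ be the non-oriented angle between $\gamma_j'(0)$ and $-\gamma_{j-1}'(l_{j-1})$, and assume that $\theta_j\in(0,\frac\pi2)$. (In \cite{BKP} the interior angles are used, and reflex angles are reduced to the present convention by $\theta\mapsto\pi-\theta$.) The essential spectrum of $H^\Gamma_\alpha$ is $[0,\infty)$, see \cite{BEKS}.

For $\theta\in(0,\frac\pi2)$ consider the orthonormal frames and the broken line
\[
\tau_\pm=(\cos\theta,\pm\sin\theta),\qquad \nu_\pm=(-\sin\theta,\pm\cos\theta),\qquad \Gamma_\theta=[0,\infty)\tau_+\cup[0,\infty)\tau_-.
\]
The operator $H^\alpha_\theta:=H^{\Gamma_\theta}_\alpha$ is unitarily equivalent to $\alpha^2H^1_\theta$. It has a finite number $\kappa(\theta)$ of eigenvalues below its essential spectrum $[-\frac{\alpha^2}{4},\infty)$, see Section~\ref{sec-line}. Put $\cK=\kappa(\theta_1)+\dots+\kappa(\theta_M)$, let $\cE_1\le\dots\le\cE_\cK$ be the discrete eigenvalues of $\bigoplus_jH^1_{\theta_j}$, and set $\cE_n=-\frac14$ for $n>\cK$.

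\begin{theorem}\label{thm1}
For each $n\in\N$ the operator $H^\Gamma_\alpha$ has at least $n$ discrete eigenvalues if $\alpha$ is large, and
\[
E_n(H^\Gamma_\alpha)=\cE_n\alpha^2+\cO(\alpha^{4/3})\quad\text{as }\alpha\to\infty.
\]
\end{theorem}

The second result involves the kites
\[
K^R_\theta=\{x\in\R^2:\ x\cdot\tau_\pm<R\cot\theta\ \text{ and }\ x\cdot\nu_\pm<R\ \text{ for both signs}\}=RK^1_\theta.
\]
The kite $K^R_\theta$ has the angle $2\theta$ at the vertex $(-R/\sin\theta,0)$. The two sides opposite to this vertex have length $2R$, and $\Gamma_\theta$ crosses them orthogonally at their midpoints. Let $N^R_{\theta,\alpha}$ be the operator in $L^2(K^R_\theta)$ with the form
\[
\int_{K^R_\theta}|\nabla v|^2\dd x-\alpha\int_{\Gamma_\theta\cap K^R_\theta}|v|^2\dd S,\qquad v\in H^1(K^R_\theta).
\]
It has compact resolvent and is unitarily equivalent to $\alpha^2N^{\alpha R}_{\theta,1}$. As in \cite{BKP}, we call $\theta$ \emph{non-resonant} if there is $c>0$ such that
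\begin{equation}\label{nonres}
E_{\kappa(\theta)+1}(N^R_{\theta,1})\ge-\frac14+\frac{c}{R^2}\quad\text{for all large }R.
\end{equation}
Finally, let $D_j$ be the Dirichlet Laplacian on $(0,l_j)$ and
\[
\mu_n=E_n\bigg(\bigoplus_{j=1}^M\Big(D_j-\frac{k_j^2}{4}\Big)\bigg).
\]

\begin{theorem}\label{thm2}
If $\theta_1,\dots,\theta_M$ are non-resonant, then for each $n\in\N$
\[
E_{\cK+n}(H^\Gamma_\alpha)=-\frac{\alpha^2}{4}+\mu_n+\cO\Big(\frac{\log^2\alpha}{\alpha}\Big)\quad\text{as }\alpha\to\infty.
\]
\end{theorem}

Together with Lemma~\ref{lem-obtuse} below, this gives:

\begin{corollary}\label{cor}
If $\theta_j\in[\frac\pi4,\frac\pi2)$ for all $j$, then $\cK=M$ and the conclusion of Theorem~\ref{thm2} holds.
\end{corollary}

These statements contain Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{BKP}. The remainders given there are $o(\alpha^2)$ for $n>\cK$ in Theorem~\ref{thm1}, and $\cO(\alpha^{-1/2}\log\alpha)$ in Theorem~\ref{thm2}.

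\subsection{Structure of the paper}
Sections~\ref{sec-prelim} and~\ref{sec-line} collect the tools and the facts on the broken line. Sections~\ref{sec-corner} and~\ref{sec-edge} contain the estimates near the corners and near the edges, and the theorems are proved in Section~\ref{sec-proofs}.

The main difficulty is the lower bound in Theorem~\ref{thm2}. In \cite{BKP,KOBP} it is proved on the orthogonal complement of the first $\cK$ eigenfunctions of the full operator, while \eqref{nonres} refers to eigenfunctions on kites. Relating the two requires eigenvalue asymptotics on kites, Agmon estimates, cut-off functions that preserve the operator domain, and a bound for the distance between spectral subspaces. We avoid all of this, because the min-max principle allows \emph{any} $\cK$ linear conditions, and we impose orthogonality to the eigenfunctions on the kites directly. Conditions of this kind were used to exclude threshold resonances in waveguides in \cite{P17} and \cite[Sec.~2.2]{BN}.

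Each corner then acts on the adjacent edges as a large positive Robin term. This term pays for extending a function affinely to zero over a slightly longer interval, which produces the Dirichlet conditions. This step replaces the abstract comparison of operators in different Hilbert spaces, and it gives the better remainder. The geometry is also shorter, as a corner is straightened by one explicit formula.

We keep from \cite{BKP,KOBP} the decomposition into kites and tubes, the projection onto a transverse mode, the idea of bounding traces through the non-resonance condition, and the stretching argument of Lemma~\ref{lem-obtuse}. The computation in tubular coordinates goes back to \cite{EY}. No result of these three papers is used.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and basic tools}
We write $\|\cdot\|_U$ for the norm of $L^2(U)$ and omit $U$ if it is the whole domain of the function. If $f$ is defined on an interval or on a finite family of intervals, $|f|_\partial^2$ is the sum of the values of $|f|^2$ at all endpoints. The letters $C,c$ denote positive constants which may change from line to line. They may depend on $\Gamma$ and $n$, but not on $\alpha$, on the size $\delta$ of the neighborhoods below, or on the functions being estimated. Statements involving $\delta$ are meant to hold eventually in the regime
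\begin{equation}\label{regime}
\alpha\to\infty,\qquad\delta\to0,\qquad\delta\ge\frac{6\log\alpha}{\alpha}.
\end{equation}
In this regime $\alpha\delta\to\infty$ and $\alpha^2e^{-\alpha\delta/2}\le\delta$.

It is convenient to shift all energies by $\alpha^2/4$. For an open set $U\subset\R^2$ let
\[
q_U(u)=\int_U\Big(|\nabla u|^2+\frac{\alpha^2}{4}|u|^2\Big)\dd x-\alpha\int_{\Gamma\cap U}|u|^2\dd S,\qquad u\in H^1(U),
\]
and let $q^\theta_U$ be the same form with $\Gamma_\theta$ in place of $\Gamma$. For $U=\R^2$ we write $q$ and $q^\theta$.

The min-max values of a semibounded form $a$ are
\[
\Lambda_n(a)=\inf_{\substack{L\subset D(a)\\ \dim L=n}}\ \sup_{0\ne u\in L}\frac{a(u)}{\|u\|^2}.
\]
If $a$ is closed, those lying below the essential spectrum are the eigenvalues of the associated operator. Any $n-1$ linear functionals have a common non-trivial zero in each $n$-dimensional space. Therefore:
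\begin{equation}\label{maxmin}
\text{if $a(u)\ge\lambda\|u\|^2$ for all $u$ satisfying $n-1$ given linear conditions, then $\Lambda_n(a)\ge\lambda$.}
\end{equation}

For finitely many real Lipschitz functions $\chi_i$ with $\sum_i\chi_i^2=1$, the product rule gives the IMS formula
\begin{equation}\label{ims}
q(u)=\sum_iq(\chi_iu)-\sum_i\|u\nabla\chi_i\|^2,
\end{equation}
and likewise for $q^\theta$. We also use the trace inequality \cite[Thm.~1.5.1.10]{G}: for each bounded Lipschitz domain $G$ there is $C_G>0$ such that
\begin{equation}\label{trace}
\int_{\partial G}|v|^2\dd S\le\eta\|\nabla v\|_G^2+\frac{C_G}{\eta}\|v\|_G^2,\qquad v\in H^1(G),\quad 0<\eta<1.
\end{equation}

\subsection{A point interaction on an interval}
For $d>0$ consider
\[
\ft(g)=\int_{-d}^d\Big(|g'|^2+\frac{\alpha^2}{4}|g|^2\Big)\dd t-\alpha|g(0)|^2,\qquad g\in H^1(-d,d),
\]
and let $\psi$ be the function $e^{-\alpha|t|/2}$ normalized in $L^2(-d,d)$.

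\begin{lemma}\label{lem-1d}
Let $\alpha d\ge6$. Then for all $g\in H^1(-d,d)$
\[
\ft(g)\ge\frac{\alpha}{16}|g|_\partial^2+\frac{\alpha^2}{16}\big(\|g\|^2-|\langle\psi,g\rangle|^2\big)-12\alpha^2e^{-\alpha d}\|g\|^2.
\]
Moreover, there is $\psi_0\in H^1_0(-d,d)$ with $\|\psi_0\|=1$ and $\ft(\psi_0)\le2\alpha^2e^{-\alpha d}$.
\end{lemma}

\begin{proof}
Write $g=a\psi+z$ with $z(0)=0$, and put $b=a\psi(d)$. Then
\[
\ft(z)=\|z'\|^2+\frac{\alpha^2}{4}\|z\|^2\ge\alpha\int_{-d}^d|zz'|\dd t\ge\frac\alpha2|z|_\partial^2.
\]
Integration by parts gives $\ft(\psi,y)=-\frac\alpha2\psi(d)\big(y(d)+y(-d)\big)$ for all $y\in H^1(-d,d)$. Hence
\[
\ft(g)=\ft(z)-\alpha\operatorname{Re}\big[\,\overline b\,\big(z(d)+z(-d)\big)\big]-\alpha|b|^2\ge\ft(z)-\frac\alpha8|z|_\partial^2-5\alpha|b|^2.
\]
As $|g|_\partial^2\le2|z|_\partial^2+4|b|^2$, we obtain
\[
\ft(g)-\frac{\alpha}{16}|g|_\partial^2\ge\frac12\ft(z)-6\alpha|b|^2\ge\frac{\alpha^2}{8}\|z\|^2-12\alpha^2e^{-\alpha d}\big(\|g\|^2+\|z\|^2\big),
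\]
where we used $\psi(d)^2\le\alpha e^{-\alpha d}$ and $|a|\le\|g\|+\|z\|$. The first claim follows, since $12e^{-6}<\frac1{16}$ and $\|z\|^2\ge\operatorname{dist}(g,\mathbb{C}\psi)^2=\|g\|^2-|\langle\psi,g\rangle|^2$.

For the second claim normalize $y(t)=\sinh\frac{\alpha(d-|t|)}{2}$, for which $\ft(y)=\frac\alpha2(1-e^{-\alpha d})$ and $\|y\|^2=(\sinh\alpha d-\alpha d)/\alpha\ge e^{\alpha d}/(4\alpha)$.
\end{proof}

\section{The $\delta$-interaction on a broken line}\label{sec-line}

The following known facts already enter the statements of the theorems.

\begin{proposition}\label{prop-line}
For $\theta\in(0,\frac\pi2)$ the essential spectrum of $H^1_\theta$ is $[-\frac14,\infty)$, and $1\le\kappa(\theta)<\infty$.
\end{proposition}

\begin{proof}
For the essential spectrum and the existence of an eigenvalue see \cite{EI} and \cite[Sec.~5]{EN}. For the finiteness we argue as in \cite{BKP}. The form of $H^1_\theta$ is the sum of the Robin forms $\int_\Omega|\nabla u|^2\dd x-\frac12\int_{\partial\Omega}|u|^2\dd S$ over the two sectors $\Omega$ bounded by $\Gamma_\theta$. By \cite{KP}, the spectrum of such a form below $-\frac14$ consists of finitely many eigenvalues, counted with multiplicities, for any opening of the sector. Now apply \eqref{maxmin}.
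\end{proof}

Fix smooth functions $\chi,\tilde\chi:\R^2\to[0,1]$ such that $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $K^{1/2}_\theta$, and $\chi$ has compact support in $K^1_\theta$. Put $\chi_R=\chi(\cdot/R)$ and $\tilde\chi_R=\tilde\chi(\cdot/R)$.

\begin{lemma}\label{lem-cut}
Fix $E<-\frac14$, and let $m$ be the number of eigenvalues of $H^1_\theta$ in $(-\infty,E]$. Then there is an $m$-dimensional subspace of $H^1_0(K^\delta_\theta)$ on which
\[
q^\theta(v)\le\big((E+\tfrac14)\alpha^2+C\delta^{-2}\big)\|v\|^2.
\]
\end{lemma}

\begin{proof}
By scaling we may replace $(\alpha,\delta)$ by $(1,R)$ with $R=\alpha\delta\to\infty$. Put $\lambda=E+\frac14<0$, and let $P$ be the spectral projector of $H^1_\theta$ for $(-\infty,-\frac14)$. Then $q^\theta(y)\ge-C\|Py\|^2$ for all $y\in H^1(\R^2)$. As $P$ has finite rank, the norm $\rho$ of $P\mathbf 1_{\R^2\setminus K^{R/2}_\theta}$ tends to $0$.

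Let $y$ be in the span of the first $m$ eigenfunctions. For large $R$ we have
\[
q^\theta(y)\le\lambda\|y\|^2,\qquad q^\theta(\tilde\chi_Ry)\ge-C\rho^2\|\tilde\chi_Ry\|^2\ge\lambda\|\tilde\chi_Ry\|^2,\qquad\|\tilde\chi_Ry\|\le\rho\|y\|.
\]
The first two bounds and \eqref{ims} give $q^\theta(\chi_Ry)\le\lambda\|\chi_Ry\|^2+CR^{-2}\|y\|^2$, and the third gives $\|y\|^2\le2\|\chi_Ry\|^2$. So the functions $\chi_Ry$ form the required subspace.
\end{proof}

\section{Neighborhoods of corners}\label{sec-corner}

\subsection{Straight corners}
For $K=K^\delta_\theta$ and $v\in H^1(K)$ put
\[
p(v)=\|\nabla v\|^2+\alpha^2\|v\|^2+\alpha\int_{\partial K}|v|^2\dd S.
\]
The broken line cuts $K^1_\theta$ into two polygons. Applying \eqref{trace} to both with $\eta=1/(2\alpha\delta)$ and scaling by $\delta$, we get
\[
\alpha\int_{\Gamma_\theta\cap K}|v|^2\dd S+\alpha\int_{\partial K}|v|^2\dd S\le\frac12\|\nabla v\|^2+C\alpha^2\|v\|^2,
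\]
and therefore
\begin{equation}\label{coercive}
p(v)\le2q^\theta_K(v)+C\alpha^2\|v\|^2.
\end{equation}

The next lemma is needed only for Corollary~\ref{cor}.

\begin{lemma}\label{lem-obtuse}
Each $\theta\in[\frac\pi4,\frac\pi2)$ is non-resonant and satisfies $\kappa(\theta)=1$.
\end{lemma}

\begin{proof}
Parametrize the halves $K^1_\theta\cap\{\pm x_2>0\}$ by $x=\sigma\cot\theta\,\tau_\pm+t\nu_\pm$, with $(\sigma,t)$ in the triangle $G=\{\sigma<1,\ t<1,\ \sigma+t>0\}$. Then $H^1(K^1_\theta)$ becomes the space of pairs $v_\pm\in H^1(G)$ with equal traces on $\sigma+t=0$, and the Rayleigh quotient of $N^1_{\theta,\alpha}$ becomes
\[
\frac{\sum_\pm\Big(\tan^2\theta\,\|\partial_\sigma v_\pm\|^2+\|\partial_tv_\pm\|^2-\alpha\int_0^1|v_\pm(\sigma,0)|^2\dd\sigma\Big)}{\sum_\pm\|v_\pm\|^2}.
\]
Hence $E_2(N^1_{\theta,\alpha})\ge E_2(N^1_{\pi/4,\alpha})$.

For $\theta=\frac\pi4$ the kite is a rotated copy of $(-1,1)^2$, with the interaction on two half-axes. Extending the interaction to the full axes lowers the form and separates the variables. Take $\ft$ with $d=1$. We have $\Lambda_1(\ft)\ge-12\alpha^2e^{-\alpha}$ by Lemma~\ref{lem-1d}, and $\Lambda_2(\ft)\ge\frac{\alpha^2}{4}+\frac{\pi^2}{4}$ by \eqref{maxmin} with the condition $g(0)=0$. Thus, for large $\alpha$,
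\[
E_2(N^1_{\theta,\alpha})\ge\Lambda_1(\ft)+\Lambda_2(\ft)-\frac{\alpha^2}{2}\ge-\frac{\alpha^2}{4}+2.
\]
By scaling, $E_2(N^R_{\theta,1})\ge-\frac14+2R^{-2}$ for large $R$.

It remains to exclude $\kappa(\theta)\ge2$. In that case $q^\theta$, with $\alpha=1$, would be negative definite on a two-dimensional space. By dominated convergence so would be $q^\theta_{K^R_\theta}$ for large $R$, contradicting the last bound.
\end{proof}

\subsection{Curved corners}
Fix a corner $A_j$ and write $\theta=\theta_j$. After a rigid motion we have $A_j=0$, and the two arcs issuing from $A_j$ have arc-length parametrizations $\gamma_\pm(s)$, $s\ge0$, with $\gamma_\pm'(0)=\tau_\pm$. Let $\bn_\pm(s)$ be their continuous unit normals with $\bn_\pm(0)=\nu_\pm$.

\begin{lemma}\label{lem-phi}
There is a $C^1$-diffeomorphism $\Phi=\Phi_j$ between two neighborhoods of $0$ such that $\Phi'(x)=I+\cO(|x|)$ and
\begin{equation}\label{phi}
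\Phi(s\tau_\pm+t\nu_\pm)=\gamma_\pm(s)+t\bn_\pm(s)\quad\text{for small $s\ge0$ and }|t|\le\tfrac12s\tan\theta.
\end{equation}
\end{lemma}

\begin{proof}
The sectors $S_\pm=\{s\tau_\pm+t\nu_\pm:|t|<s\tan\theta\}$ lie in the disjoint half-planes $\{\pm x_2>0\}$. Choose $\zeta\in C^\infty_c(-1,1)$ with $\zeta=1$ on $[-\frac12,\frac12]$. For small $x$ put $\Phi(x)=x$ outside $S_+\cup S_-$ and
\[
\Phi(x)=x+\zeta\Big(\frac{t}{s\tan\theta}\Big)\big[\gamma_\pm(s)+t\bn_\pm(s)-x\big]\quad\text{for }x=s\tau_\pm+t\nu_\pm\in S_\pm.
\]
The square bracket is $\cO(|x|^2)$, and its derivative is $\cO(|x|)$. The factor in front of it is bounded, vanishes near the two open rays bounding $S_\pm$, and has gradient $\cO(1/|x|)$. Hence $\Phi$ is $C^1$ with $\Phi'(x)=I+\cO(|x|)$, and the inverse function theorem applies.
\end{proof}

We define the neighborhood of $A_j$ by
\[
V=V_j=\Phi_j(K),\qquad K=K^\delta_{\theta_j}.
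\]
By \eqref{phi} with $t=0$, the map $\Phi$ sends $\Gamma_\theta\cap K$ onto $\Gamma\cap V$ and preserves arc length there. So for $u\in H^1(V)$ and $v=u\circ\Phi\in H^1(K)$ a change of variables gives
\begin{equation}\label{change}
\|u\|_V^2=\big(1+\cO(\delta)\big)\|v\|^2,\qquad|q_V(u)-q^\theta_K(v)|\le C\delta\,p(v).
\end{equation}

\begin{lemma}\label{lem-corner}
Let $u\in H^1(V)$ and $v=u\circ\Phi$.
\begin{itemize}
\item[(i)] Let $\lambda=\cO(\alpha^2)$. If $q^\theta_K(v)\ge\lambda\|v\|^2$, then $q_V(u)\ge(\lambda-C\alpha^2\delta)\|u\|_V^2$. If $q^\theta_K(v)\le\lambda\|v\|^2$, then $q_V(u)\le(\lambda+C\alpha^2\delta)\|u\|_V^2$.
\item[(ii)] Let $\theta$ be non-resonant and $\alpha^2\delta^3\to0$. If $v$ is orthogonal to the first $\kappa(\theta)$ eigenfunctions of $N^\delta_{\theta,\alpha}$, then
\[
q_V(u)\ge\frac{c}{\delta^2}\|u\|_V^2+\frac{c}{\alpha\delta^2}\int_{\partial K}|v|^2\dd S.
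\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{coercive} and \eqref{change}, the number $q_V(u)$ lies between the two numbers $(1\pm C_1\delta)q^\theta_K(v)\pm C_2\alpha^2\delta\|v\|^2$ with some constants $C_1,C_2>0$. This gives (i).

In (ii), condition \eqref{nonres} with $R=\alpha\delta$ yields $q^\theta_K(v)\ge c\delta^{-2}\|v\|^2$. Then \eqref{coercive} gives $p(v)\le C\alpha^2\delta^2q^\theta_K(v)$, and by \eqref{change}
\[
q_V(u)\ge\Big(\frac{c}{\alpha^2\delta^2}-C\delta\Big)p(v)\ge\frac{c}{2\alpha^2\delta^2}\,p(v).
\]
It remains to drop the gradient term from $p(v)$.
\end{proof}

\section{Neighborhoods of edges}\label{sec-edge}

\subsection{Geometric setting}
From now on $d=\delta/2$. Let $\bn_j$ be the vector $\gamma_j'$ rotated by $+\frac\pi2$, and put
\[
I_j=(\delta\cot\theta_j,\ l_j-\delta\cot\theta_{j+1}),\qquad\phi_j(s,t)=\gamma_j(s)+t\bn_j(s),\qquad W_j=\phi_j\big(I_j\times(-d,d)\big).
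\]

\begin{lemma}\label{lem-geom}
The maps $\phi_j:I_j\times(-d,d)\to W_j$ are diffeomorphisms. The sets $V_1,\dots,V_M$, $W_1,\dots,W_M$ are pairwise disjoint and cover $\Gamma$ up to $2M$ points. The two tube ends adjacent to $A_j$ are the images under $\Phi_j$, with arc length preserved, of two disjoint segments of $\partial K^\delta_{\theta_j}$.
\end{lemma}

\begin{proof}
Fix a small $s_0>0$. By \eqref{phi}, the parts of the tubes over the points at arc distance less than $s_0$ from $A_j$ are parametrized by the injective map $\Phi_j$ on the two rectangles
\[
\{s\tau_\pm+t\nu_\pm:\ \delta\cot\theta_j<s<s_0,\ |t|<d\}\subset S_\pm.
\]
These are disjoint from each other and from $K^\delta_{\theta_j}$, and their sides $s=\delta\cot\theta_j$ lie on $\partial K^\delta_{\theta_j}$. This proves the claims on the ends and on the covering, and it excludes overlaps near the corners.

If two of the sets overlapped, or some $\phi_j$ were not injective, for a sequence $\delta\to0$, then the points of overlap would accumulate at a point of $\Gamma$ other than a corner. This is impossible, because $\Gamma$ is simple and the Jacobian $1-tk_j(s)$ of $\phi_j$ equals $1$ for $t=0$, so that tubular coordinates are injective near such a point.
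\end{proof}

\subsection{Reduction to one dimension}
Extend each $k_j$ by constants to a bounded Lipschitz function on $\R$. For $f$ in the space $H^1$ of an interval, let
\[
b_j^\pm(f)=\int\Big(|f'|^2-\frac{k_j^2}{4}|f|^2\pm C_0\delta\big(|f'|^2+|f|^2\big)\Big)\dd s,
\]
where the integral is over that interval and $C_0$ is fixed in the next lemma. For $f=(f_1,\dots,f_M)$ put $b^\pm(f)=\sum_jb_j^\pm(f_j)$ and $\|f\|^2=\sum_j\|f_j\|^2$.

\begin{lemma}\label{lem-edge}
The following holds if the constant $C_0$ is large enough.
\begin{itemize}
\item[(i)] There is a linear map $H^1(W_j)\ni u\mapsto f_j\in H^1(I_j)$ such that $\|f_j\|\le\|u\|_{W_j}$ and
\begin{gather*}
q_{W_j}(u)\ge b_j^-(f_j)+\frac{\alpha^2}{20}\big(\|u\|_{W_j}^2-\|f_j\|^2\big),\\
|f_j(s)|^2\le2\int_{-d}^d|u(\phi_j(s,t))|^2\dd t\quad\text{for }s\in\partial I_j.
\end{gather*}
\item[(ii)] There is a linear map $H^1_0(I_j)\ni f\mapsto u\in H^1_0(W_j)$ with $\|u\|=\|f\|$ and $q(u)\le b_j^+(f)$.
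\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $j$. Put $w=1-tk(s)$ and $g=w^{1/2}\,u\circ\phi$, so that $\|g\|=\|u\|_W$ and
\[
\int_W|\nabla u|^2\dd x=\int_I\int_{-d}^d\bigg(\frac{1}{w^2}\Big|\partial_sg+\frac{tk'}{2w}g\Big|^2+\Big|\partial_tg+\frac{k}{2w}g\Big|^2\bigg)\dd t\dd s.
\]
The last square equals $|\partial_tg|^2-\frac{k^2}{4w^2}|g|^2+\partial_t\big(\frac{k}{2w}|g|^2\big)$. Since $k$ and $k'$ are bounded, it follows that
\begin{equation}\label{tube}
\begin{gathered}
q_W(u)=\|\partial_sg\|^2+\int_I\Big(\ft\big(g(s,\cdot)\big)-\frac{k(s)^2}{4}\|g(s,\cdot)\|^2\Big)\dd s+r,\\
|r|\le C\delta\big(\|\partial_sg\|^2+\|g\|^2\big)+C\int_I|g(s,\cdot)|_\partial^2\dd s.
\end{gathered}
\end{equation}
Recall that $\alpha^2e^{-\alpha d}\le\delta$. For (ii) take $g(s,t)=f(s)\psi_0(t)$ with $\psi_0$ from Lemma~\ref{lem-1d}.

For (i) put $f(s)=\int_{-d}^d\psi(t)g(s,t)\dd t$. The Cauchy--Schwarz inequality gives $\|f'\|\le\|\partial_sg\|$ and $|f(s)|\le\|g(s,\cdot)\|$ for all $s\in\overline I$. The latter implies $\|f\|\le\|u\|_W$, the bound at the endpoints, and
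\[
\int_I\frac{k^2}{4}\|g(s,\cdot)\|^2\dd s\le\int_I\frac{k^2}{4}|f|^2\dd s+C\big(\|g\|^2-\|f\|^2\big).
\]
Now apply Lemma~\ref{lem-1d} to $g(s,\cdot)$ in \eqref{tube}. The term $\frac{\alpha}{16}|g(s,\cdot)|_\partial^2$ absorbs the last part of $r$, and we are left with
\[
q_W(u)\ge b^-(f)+\Big(\frac{\alpha^2}{16}-C\Big)\big(\|g\|^2-\|f\|^2\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-interval}
Let $\delta\le\varepsilon\to0$, and let $J_j$ be intervals whose endpoints are $\cO(\varepsilon)$ and $l_j+\cO(\varepsilon)$. Then the $n$-th eigenvalue of each of the forms $b^\pm$ on $\bigoplus_jH^1_0(J_j)$ is $\mu_n+\cO(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $a$ be the form of $\bigoplus_j(D_j-k_j^2/4)$. The increasing affine bijections $(0,l_j)\to J_j$ are $\cO(\varepsilon)$-close to the identity, and the $k_j^2$ are Lipschitz. So the induced unitary map turns $b^\pm$ into forms on $D(a)$ that differ from $a(f)$ by $\cO(\varepsilon)(\|f'\|^2+\|f\|^2)$. As $\|f'\|^2\le a(f)+C\|f\|^2$, the min-max principle gives the claim.
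\end{proof}

\section{Eigenvalue asymptotics for a curve with corners}\label{sec-proofs}

We estimate the min-max values $\Lambda_n(q)$. The bound \eqref{test-edge} below shows that $\Lambda_n(q)\le C$. Hence, for large $\alpha$, the number $\Lambda_n(q)-\frac{\alpha^2}{4}$ is negative and is the $n$-th discrete eigenvalue of $H^\Gamma_\alpha$.

\subsection{Test functions and decomposition of the plane}
By Lemma~\ref{lem-edge}(ii) and Lemma~\ref{lem-interval} with $J_j=I_j$ and $\varepsilon=\delta$, for each $n$ there is an $n$-dimensional space $X_n\subset H^1_0(\bigcup_jW_j)$ with
\begin{equation}\label{test-edge}
q(u)\le(\mu_n+C\delta)\|u\|^2,\qquad u\in X_n.
\end{equation}
For $n\le\cK$, apply Lemma~\ref{lem-cut} with $E=\cE_n$ and Lemma~\ref{lem-corner}(i) at every corner. This gives an $n$-dimensional space $Y_n\subset H^1_0(\bigcup_jV_j)$ with
\begin{equation}\label{test-corner}
q(u)\le\big((\cE_n+\tfrac14)\alpha^2+C\alpha^2\delta+C\delta^{-2}\big)\|u\|^2,\qquad u\in Y_n.
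\end{equation}

For the lower bounds let $u\in H^1(\R^2)$, and let $f=(f_1,\dots,f_M)$ be given by Lemma~\ref{lem-edge}(i). We split $q(u)$ according to Lemma~\ref{lem-geom} and drop the gradient term outside the sets $V_j$ and $W_j$. This yields
\begin{equation}\label{split}
q(u)\ge\sum_jq_{V_j}(u)+b^-(f)+\frac{\alpha^2}{20}\Big(\|u\|^2-\sum_j\|u\|_{V_j}^2-\|f\|^2\Big),
\end{equation}
where the last bracket is non-negative. In particular,
\begin{equation}\label{outside}
q(u)\ge-C\|u\|^2\quad\text{if $u$ vanishes on all }V_j.
\end{equation}

\subsection{Corner-induced eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\delta=\alpha^{-2/3}$, so that $\alpha^2\delta=\delta^{-2}=\alpha^{4/3}$, and put $\lambda=(\cE_n+\frac14)\alpha^2\le0$. The bound $\Lambda_n(q)\le\lambda+C\alpha^{4/3}$ follows from \eqref{test-corner} if $n\le\cK$ and from \eqref{test-edge} if $n>\cK$.

For the lower bound we use the cut-off functions of Section~\ref{sec-line} at each corner. For $j=1,\dots,M$ let $\xi_j=\chi_\delta\circ\Phi_j^{-1}$ on $V_j$ and $\xi_j=0$ elsewhere. Let $\xi_0=\tilde\chi_\delta\circ\Phi_j^{-1}$ on each $V_j$ and $\xi_0=1$ elsewhere. Then $\sum_{j=0}^M\xi_j^2=1$ and $|\nabla\xi_j|\le C/\delta$.

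Let $u\in H^1(\R^2)$. Require each $v_j=(\xi_ju)\circ\Phi_j\in H^1_0(K^\delta_{\theta_j})$, extended by zero, to be orthogonal to the eigenfunctions of $H^\alpha_{\theta_j}$ with eigenvalues less than $\cE_n\alpha^2$. These are at most $n-1$ linear conditions on $u$. They imply $q^{\theta_j}(v_j)\ge\lambda\|v_j\|^2$, so by Lemma~\ref{lem-corner}(i)
\[
q(\xi_ju)\ge(\lambda-C\alpha^{4/3})\|\xi_ju\|^2,\qquad j=1,\dots,M.
\]
The same inequality holds for $j=0$, by \eqref{outside} with $\delta/2$ in place of $\delta$. Now \eqref{ims} gives $q(u)\ge(\lambda-C\alpha^{4/3})\|u\|^2$, and \eqref{maxmin} completes the proof.
\end{proof}

\subsection{Edge-induced eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\delta=6\alpha^{-1}\log\alpha$, so that $\alpha^2\delta^3\to0$. The coefficient in \eqref{test-corner} for $Y_\cK$ tends to $-\infty$, and the functions in $Y_\cK$ and $X_n$ live on disjoint open sets. Hence \eqref{test-edge} holds on $Y_\cK\oplus X_n$, and
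\[
\Lambda_{\cK+n}(q)\le\mu_n+C\delta.
\]

For the lower bound let $u\in H^1(\R^2)$. Require each $u\circ\Phi_j$ to be orthogonal in $L^2(K^\delta_{\theta_j})$ to the first $\kappa(\theta_j)$ eigenfunctions of $N^\delta_{\theta_j,\alpha}$. These are $\cK$ linear conditions. By Lemmas~\ref{lem-geom} and~\ref{lem-edge}(i),
\[
|f|_\partial^2\le2\sum_j\int_{\partial K^\delta_{\theta_j}}|u\circ\Phi_j|^2\dd S.
\]
We insert Lemma~\ref{lem-corner}(ii) into \eqref{split} and use $\alpha^2\ge\delta^{-2}$. With some constant $c_0>0$ this gives
\begin{equation}\label{robin}
q(u)\ge b^-(f)+\frac{2}{\varepsilon}|f|_\partial^2+\frac{c_0}{\delta^2}\big(\|u\|^2-\|f\|^2\big),\qquad\varepsilon:=\frac{2\alpha\delta^2}{c_0}.
\end{equation}
Note that $\delta\le\varepsilon=\cO(\alpha^{-1}\log^2\alpha)$.

Let $J_j$ be the interval $I_j$ prolonged by $\varepsilon$ at both ends. Extend $f_j$ to the function $F_j\in H^1_0(J_j)$ that is affine on the two added pieces. Then $F=(F_1,\dots,F_M)$ depends linearly on $u$. As the integrand of $b_j^-(F_j)$ is at most $|F_j'|^2$, we have
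\[
b^-(F)\le b^-(f)+\frac1\varepsilon|f|_\partial^2,\qquad\|F\|^2-\|f\|^2=\frac\varepsilon3|f|_\partial^2.
\]
Require in addition that $F$ be orthogonal to the first $n-1$ eigenfunctions of $b^-$ on $\bigoplus_jH^1_0(J_j)$. By Lemma~\ref{lem-interval} we then have $b^-(F)\ge\lambda\|F\|^2$ with $\lambda=\mu_n-C\varepsilon$, and \eqref{robin} becomes
\[
q(u)\ge\lambda\|F\|^2+\frac{3}{\varepsilon^2}\big(\|F\|^2-\|f\|^2\big)+\frac{c_0}{\delta^2}\big(\|u\|^2-\|f\|^2\big).
\]
Both brackets are non-negative, and their coefficients tend to $+\infty$ while $\lambda$ stays bounded. For large $\alpha$ we may therefore replace these coefficients by $-\lambda$ and $\lambda$, respectively, which gives $q(u)\ge\lambda\|u\|^2$. We have imposed $\cK+n-1$ linear conditions on $u$, so by \eqref{maxmin}
\[
\Lambda_{\cK+n}(q)\ge\mu_n-C\,\frac{\log^2\alpha}{\alpha}.\qedhere
\]
\end{proof}

\end{document}
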